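\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tp}{top}

\begin{document}
\title[Module categories of Dynkin type]
{Semi-simple module categories of Dynkin type\\ over reductive groups}
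\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semi-simple module categories, of arbitrary rank, over the representation category of a complex reductive group $G$. Our only assumption is that the action graphs carry a positive additive function, as affine and infinite Dynkin diagrams do. We prove that, unless the action comes from a proper subgroup, the derived Lie algebra of $G$ acts by inner derivations on the algebra of the module category. For connected semi-simple $G$, the category then consists of Harish-Chandra bimodules over a simple Dixmier algebra. In all cases the algebra is Noetherian. For $\mathfrak{sl}_3$, this gives an intrinsic characterization of the four graphs of Mazorchuk and Zhu that have no double arrows.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

\subsection{Dynkin diagrams and additive functions}\label{s1.1}

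By \cite{HPR}, the affine and infinite Dynkin diagrams are the connected valued graphs with a positive eigenvector of eigenvalue $2$. Mazorchuk and Zhu found such diagrams as action graphs of the categories $\mathrm{add}(\mathscr{C}\cdot L)$, where $L$ is a simple $\mathfrak{sl}_2$-module and $\mathscr{C}$ is the monoidal category of finite dimensional modules, see \cite{MZ1}. In \cite{MZ2} they computed the corresponding graphs for $\mathfrak{sl}_3$ and proposed them as higher analogues of infinite Dynkin diagrams. Each of these has a positive eigenvector of eigenvalue $3$. The problem for other Lie algebras is discussed in \cite{MZ3}.

These higher diagrams are defined by their Lie-algebraic origin, whereas the classical ones are defined by the eigenvector alone. It is therefore natural to ask whether the eigenvector forces the Lie-algebraic origin.

Let $G$ be a complex reductive group with Lie algebra $\g$, and let $\M$ be a semi-simple transitive $\Rep G$-module category. We say that $\M$ is of {\em Dynkin type} if there is a function $d$ on objects, additive on direct sums and positive on simples, such that
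\begin{displaymath}
d(V\otimes X)=\dim V\cdot d(X)\qquad\text{for all }V\in\Rep G,\ X\in\M.
\end{displaymath}
We call $d$ a {\em positive additive function}. Its existence is equivalent to subexponential growth of multiplicities (Lemma~\ref{lem-growth}). Without such a condition there are many module categories unrelated to Lie theory, already for $\mathrm{SL}_2$, see \cite{EO}.

Every $\M$ is the category of equivariant modules over a $G$-algebra $A$. There are three familiar sources of examples of Dynkin type: subgroups of $G$, quantum tori (twisted group algebras of lattices), and Dixmier algebras. For semi-simple $\g$, a {\em Dixmier algebra} is an algebra $A$ with a homomorphism $U(\g)\to A$ which makes $A$ a finitely generated Harish-Chandra bimodule with a central character. The categories $\mathrm{add}(\mathscr{C}\cdot L)$ correspond to Dixmier algebras.

\subsection{Content of the paper}\label{s1.2}

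We show that these three sources account for all action graphs. Call $\M$ {\em primitive} if the action does not factor through restriction to a proper closed subgroup. Our main result, Theorem~\ref{thm-main}, says that, for connected $G$,
\begin{center}
\em a primitive $\M$ is of Dynkin type if and only if\\ $[\g,\g]$ acts on $A$ by inner derivations.
\end{center}
In this case $A$ is finite over the tensor product of $U([\g,\g])$ with a simple quantum torus. If $G$ is semi-simple, then $A$ is a simple Dixmier algebra.

The rank of $\M$ may be infinite, its graphs are not prescribed, and no unitarity is assumed. We do not assume that $A$ is Noetherian or even finitely generated. On the contrary, Theorem~\ref{thm-general} deduces that $A$ is Noetherian for every $\M$ of Dynkin type, and that the graphs of $\M$ are those of a primitive category over a reductive subgroup. Corollary~\ref{cor-sl3} is a converse to the main theorem of \cite{MZ2} in the semi-simple case. Semi-simplicity is used throughout, so the graphs with double arrows in \cite{MZ2} are not covered.

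\subsection{Earlier work and the method}\label{s1.3}

For $\mathrm{SU}(2)$, the unitary module categories were classified by Wassermann \cite{Wa}, who used the list of Dynkin diagrams. Etingof and Ostrik \cite{EO} treated semi-simple categories of finite rank over quantum $\mathrm{SL}_2$. In higher rank, the closest result that we know is due to Hoshino \cite{Ho}, who classifies categories in type $A$ with the fusion rules of a Levi subgroup. For finite rank categories over certain reductive groups, see \cite{Ge}. The construction of module categories from Verma modules belongs to the theory of dynamical twists, see \cite{DM}.

No list of admissible graphs is available in higher rank, and we do not use one. Instead, we attach to a Busemann function on the action graph a family of $A$-modules which behave like Verma modules. The central step, Theorem~\ref{thm-singular}, bounds the weights of their singular vectors. Its proof is by wall crossing, modelled on Demazure's proof of Bott's theorem \cite{De}, and uses ranks defined by F{\o}lner sequences, cf.\ \cite{El}. A dimension count in the style of Bernstein's inequality, see \cite{KL}, then produces a differential identity. By an argument of Kharchenko \cite{Kh}, this gives an inner derivation. Finite graphs have no directions at infinity, and we handle them by reduction modulo $p$, a device used for Hopf actions in \cite{CEW}.

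\subsection{Structure of the paper}\label{s1.4}

Section~\ref{s2} collects preliminaries. Section~\ref{s3} constructs the analogues of Verma modules. Section~\ref{s4} studies their singular vectors and produces an inner derivation in infinite rank. Section~\ref{s5} deals with finite rank. The main results are stated and proved in Section~\ref{s6}.

\section{Semi-simple module categories}\label{s2}

\subsection{Setup}\label{s2.1}

Unless stated otherwise, we work over $\C$, and $G$ is reductive, possibly disconnected. All module categories are non-zero, semi-simple and transitive. Thus every object is a finite sum of simple objects with scalar endomorphisms, and, for simple $X$ and $X'$, the multiplicity $[V\otimes X:X']$ is non-zero for some $V$. These multiplicities form the {\em action matrix} of $V$. The {\em rank} is the number of simple objects. The letter $C$ denotes constants which may change from line to line.

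Fix a faithful self-dual $G$-module $V_0$ containing the trivial module. For a rational module $E$ over a reductive subgroup of $G$, let $F_nE$ be the sum of those isotypic components whose types occur in $V_0^{\otimes n}$.

For connected $G$, fix a maximal torus $T$ with Weyl group $W$. We identify real weights and coweights with a Euclidean space $\mathfrak{t}$, using a rational $W$-invariant inner product. Let $V_\mu$ be the simple module of highest weight $\mu$. Up to a linear rescaling of $n$, the filtration $F_n$ is equivalent to the filtration by $|\mu|\le n$.

\subsection{The algebra of a module category}\label{s2.2}

Fix a simple $X_0\in\M$. The internal Hom from $X_0$ is exact and faithful. Hence, by the usual monadicity argument (cf.\ \cite[Chapter~7]{EGNO}), it identifies $\M$ with the category of finitely generated $G$-equivariant left modules over an algebra $A$ with a rational $G$-action, and $X_0$ with $A$. We call $A$ the {\em algebra of $\M$}. Changing $X_0$ replaces $A$ by a Morita equivalent algebra.

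A simple $V$ occurs in $A$ with multiplicity $[V\otimes X_0:X_0]$, so $A^G=\C$. All objects of $\M$ are projective over $A$. Duality identifies finitely generated equivariant right modules with $\M^{\mathrm{op}}$.

For a closed subgroup $H\subset G$, let $\M^H$ be the category of all $H$-equivariant $A$-modules, with morphism spaces $\Hom_H$. For $X\in\M$ and $Q\in\M^H$, consider the rational $H$-module $Q(X)=\Hom_A(X,Q)$. Then
\begin{displaymath}
Q(X_0)=Q,\qquad Q(V^*\otimes X)=V\otimes Q(X),\qquad \Hom_H(X,Q)=Q(X)^H.
\end{displaymath}

\subsection{Growth}\label{s2.3}

Put $a(n)=\dim F_nA$.

\begin{lemma}\label{lem-growth}
The following are equivalent: $\M$ is of Dynkin type; $a(n)$ is bounded by a polynomial; $a(n)$ grows subexponentially.
\end{lemma}

\begin{proof}
A positive additive function gives $[V\otimes X_0:X_0]\le\dim V$, and hence a polynomial bound. If the growth is subexponential, choose $n_i$ such that $a(n_i+i)/a(n_i-i)\to1$. Each $X$ embeds in some $V\otimes A$. Hence, along a subsequence, all limits $d(X)=\lim_i\dim F_{n_i}X/a(n_i)$ exist and are unchanged by bounded shifts of $n_i$. The inclusions
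$V\otimes F_{n-C}X\subset F_n(V\otimes X)\subset V\otimes F_{n+C}X$
show that $d$ is additive. It is positive by transitivity.
\end{proof}

For connected $G$, let $m_\nu=\sum_{\nu'\in W\nu}e^{\nu'}$. This virtual character acts on the Grothendieck group of $\M$. We declare the classes of simple objects orthonormal.

\begin{lemma}\label{lem-orbit}
If $\M$ is of Dynkin type and $X$ is simple, then $\|m_\nu[X]\|\le|W|$. In particular, the absolute values of the coefficients of $m_\nu[X]$ have sum at most $|W|^2$.
\end{lemma}

\begin{proof}
The action matrix of $V$ and its transpose, which is the matrix of $V^*$, have the positive eigenvector $d$. By Schur's test, their norm is at most $\dim V$. These matrices generate a commutative $C^*$-algebra. On the representation ring, a character of this algebra is the evaluation at some $t\in T$ with $|\mathrm{tr}_V(t)|\le\dim V$ for all $V$.

Now $m_{k\nu}$ is a signed sum of at most $|W|$ simple characters with highest weights of size $O(k)$. So the power sums $m_{k\nu}(t)$ grow polynomially in $k$, which forces $|e^\nu(t)|\le 1$ for all weights $\nu$. Therefore $m_\nu$ has norm at most $|W|$. The last claim follows since the coefficients are integers.
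\end{proof}

\subsection{The support}\label{s2.4}

The following extends the support of a twist, cf.\ \cite{EG}. For later use, allow $G$ to be an algebraic group over any uncountable algebraically closed field, with $\Rep G$ acting exactly on $\M$.

By the symmetry of $\Rep G$, each $V\otimes{}_-$ is a module endofunctor of $\M$. This defines an exact central functor from $\Rep G$ to module endofunctors. Let $\mathscr{S}$ be the full subcategory of subquotients of the functors $V\otimes{}_-$. Evaluation at $X_0$ is exact and faithful, so $\mathscr{S}$ has a simple unit and finite dimensional morphism spaces. Under these conditions, \cite[Proposition~1]{Be} provides a closed subgroup scheme $H\subset G$ and a monoidal equivalence $\mathscr{S}\cong\Rep H$ which turns our functor into restriction. We call $H$ the {\em support} of $\M$. Thus $\M$ is a $\Rep H$-module category, and it is primitive exactly when $H=G$.

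\begin{lemma}\label{lem-support}
The algebra $B$ of $\M$ over $\Rep H$ is simple. For reductive $G$ over $\C$, the category $\M$ is primitive if and only if $A$ is simple.
\end{lemma}

\begin{proof}
Module endofunctors correspond to equivariant $B$-bimodules. By the definition of $H$, every equivariant subbimodule of $E\otimes B$, where $E$ is a rational $H$-module, equals $E'\otimes B$ for a submodule $E'$. Let $I$ be an ideal of $B$. Then $\Ind_1^HI$ is an equivariant subbimodule and an $\mathcal{O}(H)$-submodule of $\Ind_1^HB\cong\mathcal{O}(H)\otimes B$. So it equals $J\otimes B$ for a translation invariant ideal $J$, and $I$ is $0$ or $B$.

Conversely, a simple $A$ has centre $\C$, as its dimension is countable. Hence subbimodules of $V\otimes A$ come from subspaces of $V$, and bimodule maps come from linear maps. This gives $\mathscr{S}=\Rep G$.
\end{proof}

\subsection{Outer derivations}\label{s2.5}

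We need the following special case of \cite{Kh}.

\begin{lemma}\label{lem-outer}
Let a Lie algebra $\fk$ act by derivations on a simple algebra $A$ with centre $\C$. If no non-zero element of $\fk$ acts by an inner derivation, then the smash product $A\rtimes U(\fk)$ is simple.
\end{lemma}

\begin{proof}
In a non-zero ideal, consider the elements of minimal order $n$. Their symbols, together with zero, form a subbimodule of $A\otimes S^n\fk$. So some element has the form $f+\sum a_if_i+\cdots$, with $0\neq f\in S^n\fk$ and $f_i\in S^{n-1}\fk$. By minimality it commutes with all $a\in A$. If $n>0$, the terms of order $n-1$ give
$\sum_j x_j(a)\,\partial f/\partial x_j+\sum_i[a_i,a]f_i=0$,
where $(x_j)$ is a basis of $\fk$. Applying a linear form which does not kill all $\partial f/\partial x_j$, we get a non-zero element of $\fk$ acting by an inner derivation. Hence $n=0$.
\end{proof}

\section{Standard modules}\label{s3}

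In Sections~\ref{s3} and \ref{s4}, the group $G$ is connected and $\M$ is of Dynkin type.

\subsection{Level functions}\label{s3.1}

For $\gamma\in\mathfrak{t}$, let $P=LU$ be the parabolic subgroup such that the roots of $L$ vanish on $\gamma$ and the roots of $\fu=\Lie U$ are positive on $\gamma$. Highest weights refer to a Borel subgroup of $P$. For a finite dimensional $T$-module $V$, let $\gamma(V)$ be its largest $\gamma$-weight and $V^+$ the corresponding weight space.

A {\em level function of slope $\gamma$} is a real function $\ell$ on simple objects such that, for all simple $X$ and all $V\neq0$,
\begin{equation}\label{eq-level}
\max\{\ell(X')\,:\,X'\subset V^*\otimes X\text{ is simple}\}=\ell(X)+\gamma(V).
\end{equation}
This is a version of a Busemann function.

\begin{lemma}\label{lem-level}
Let $Z_1,Z_2,\dots$ be distinct simple objects, and let $\mu_n$ be of minimal norm with $Z_n\subset V_{\mu_n}^*\otimes X_0$. Then any limit point $\gamma$ of $\mu_n/|\mu_n|$ is the slope of a level function.
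\end{lemma}

\begin{proof}
We have $|\mu_n|\to\infty$. Fix a free ultrafilter along which $\mu_n/|\mu_n|\to\gamma$. For an object $X\ne0$, let $\Omega(X)$ be the set of weights $\beta$ such that $Z_n\subset V^*_{\mu_n+\beta}\otimes X$ for almost all $n$. Put $\ell(X)=\sup_{\beta\in\Omega(X)}(-\gamma(\beta))$. By minimality, $\ell(X_0)=0$.

Let $V=V_\nu$. Then $\beta\in\Omega(V^*\otimes X)$ if and only if, for some $\beta'\in\Omega(X)$ and almost all $n$, we have $V_{\mu_n+\beta}\subset V_{\mu_n+\beta'}\otimes V^*$. This forces $-\gamma(\beta)\le-\gamma(\beta')+\gamma(V)$. The last tensor product contains the simple module with extremal weight $\mu_n+\beta'-\nu$, see \cite{PRV}. For almost all $n$, this weight is made dominant by the Weyl group of $L$, so equality is attained. This proves \eqref{eq-level}, and $\ell$ is finite by transitivity.
\end{proof}

\subsection{Analogues of Verma modules}\label{s3.2}

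Fix a level function $\ell$ of slope $\gamma$. Write $\tp(X)$ for the sum of the summands of $X$ of largest level, and call $X$ {\em homogeneous} if $X=\tp(X)$. Let $\mathcal{O}_c\subset\M^P$ consist of those $Q$ for which the $\gamma$-weights of $Q(X)$ are at most $\ell(X)-c$, for all simple $X$.

Fix a character $\lambda$ of $L$ which is positive on the roots of $\fu$. Put
\begin{displaymath}
Q\tw{n}=Q\otimes\C_{-n\lambda},\qquad \Ind=\Ind_P^G,\qquad R_n=V_{n\lambda}^*.
\end{displaymath}
Then $R=\bigoplus R_n$ is the homogeneous coordinate ring of $G/P$. We use Serre's correspondence with coefficients in $A$. A graded $G$-equivariant $A\otimes R$-module $\bigoplus Z_n$ defines a sheaf on $G/P$, whose fibre at the base point is some $Q\in\M^P$. The map $\bigoplus Z_n\to\bigoplus\Ind Q\tw{n}$ has torsion kernel and cokernel, and its target is torsion-free. Here an element is torsion if it is killed by $R_m$ for large $m$.

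Let $X$ be homogeneous. By \eqref{eq-level}, the objects $X_n=\tp(R_n\otimes X)$ form a quotient of the graded module $R\otimes X$. Let $\Delta(X)\in\M^P$ be the fibre of its sheaf.

\begin{proposition}\label{prop-verma}
Let $X$ be homogeneous and non-zero.
\begin{enumerate}[$($a$)$]
\item\label{verma.1} The module $\Delta(X)$ is non-zero and semi-simple, of length at most $|W|^2$ times that of $X$.
\item\label{verma.2} We have $\Delta(X)\in\mathcal{O}_{\ell(X)}$, and $\Hom_P(\Delta(X),Q)=\Hom_P(X,Q)$ for all $Q\in\mathcal{O}_{\ell(X)}$.
\item\label{verma.3} For a simple $G$-module $V$, we have $(V^+)^*\otimes\Delta(X)\cong\Delta(\tp(V^*\otimes X))$.
\end{enumerate}
\end{proposition}

\begin{proof}
All constituents of $V_{m\lambda}\otimes V_{n\lambda}$ other than $V_{(m+n)\lambda}$ have smaller top $\gamma$-weight. Hence $X_{n+m}=\tp(R_m\otimes X_n)$. So $\bigoplus X_n$ is torsion-free and the length of $X_n$ is non-decreasing. For dominant $\nu$, the dual $m_\nu^*$ raises levels by at most $\gamma(\nu)$. Therefore $[X_n]$ is the top part of $m^*_{n\lambda}[X]$, and Lemma~\ref{lem-orbit} bounds its length. In large degrees, $\bigoplus X_n$ is thus a finite direct sum of graded modules with simple components. This proves Claim~\eqref{verma.1}.

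If $X'\subset\Ind\Delta(X)\tw{n}$ is simple, then $R_m\otimes X'$ maps non-trivially to $X_{n+m}$ for large $m$. So $\ell(X')\ge\ell(X)+n\gamma(\lambda)$. Now let $X''$ be simple and let $E$ be a simple $L$-submodule of $\Delta(X)(X'')^U$. For large $n$, we have $E\otimes\C_{-n\lambda}=(V^+)^*$ for some simple $V$. This gives a non-zero map $V^*\otimes X''\to\Ind\Delta(X)\tw{n}$, and hence $\gamma(E)\le\ell(X'')-\ell(X)$. As $U$ raises $\gamma$-weights, we get $\Delta(X)\in\mathcal{O}_{\ell(X)}$.

For $Q\in\mathcal{O}_{\ell(X)}$, all summands of $\Ind Q\tw{n}$ have level at least $\ell(X)+n\gamma(\lambda)$. So the maps $R_n\otimes X\to\Ind Q\tw{n}$ induced by a map $X\to Q$ factor through $X_n$. Since $X\to\Delta(X)$ is surjective, Claim~\eqref{verma.2} follows.

Both sides of Claim~\eqref{verma.3} lie in $\mathcal{O}_c$, where $c=\ell(X)+\gamma(V)$. On this category they both represent the functor $Q\mapsto(V^+\otimes Q(X))^P=(V\otimes Q(X))^P$.
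\end{proof}

Consequently, $E\otimes\Delta(X)$ is semi-simple for all $E\in\Rep L$. Its simple summands, for all level functions of slope $\gamma$, will be called {\em standard modules of slope $\gamma$}.

Suppose that $Q\in\M^P$ has a largest $\gamma$-weight. Then the supremum of the $\gamma$-weights of $Q(X)$ is a level function of $X$. A simple $L$-module $E$ in the top weight space of $Q$ gives a non-zero map $E\otimes\Delta(X_0)\to Q$. Hence:
\begin{equation}\label{eq-contains}
\text{a module with a largest $\gamma$-weight has a standard submodule.}
\end{equation}

Let $Y$ be standard. For large $n$, the proof above gives simple subobjects $X_n(Y)\subset\Ind Y\tw{n}$ such that
\begin{displaymath}
Y\tw{n}=\Delta(X_n(Y)),\qquad X_{n+m}(Y)=\tp(R_1^{\otimes m}\otimes X_n(Y)).
\end{displaymath}
Let $Y'$ be another standard module for $P$. If $X_n(Y)\cong X_n(Y')$ for two large values of $n$, then the same holds between them, since $X_{n+m}(Y)$ occurs in $R_1^{\otimes m}\otimes X_n(Y)$ only once. For the same reason, these objects determine the graded module. Thus, if $Y\not\cong Y'$, then $X_n(Y)\not\cong X_n(Y')$ for all large $n$.

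\subsection{Families}\label{s3.3}

The {\em family} of a standard module $Y$ is the additive closure $\N\subset\M^P$ of all $E\otimes Y$, where $E\in\Rep L$. It is a semi-simple transitive $\Rep L$-module category, with algebra $B=\End_U(Y)^{\mathrm{op}}$. By Proposition~\ref{prop-verma} and Lemma~\ref{lem-orbit}, the length of $E\otimes Y$ is polynomially bounded in the highest weight of $E$. So $\N$ is of Dynkin type. Semi-simplicity of $\N$ gives an isomorphism of $L$-equivariant right $B$-modules
\begin{equation}\label{eq-decomp}
Y(X)=\bigoplus_{Y'}Y'(X)^L\otimes\Hom_U(Y',Y),
\end{equation}
where $Y'$ runs through the simple objects of $\N$.

From now on, let $\ell(X)$ be the supremum of the $\gamma$-weights of $Y_0(X)$, for a fixed simple $Y_0\in\N$. For any other simple $Y\in\N$, the corresponding supremum is $\ell(X)-c(Y)$ for a constant $c(Y)$. The module $\Hom_U(Y',Y)$ has the single $\gamma$-weight $c(Y')-c(Y)$. By Proposition~\ref{prop-verma}\eqref{verma.2}, we have $\ell(X_n(Y))=c(Y)+n\gamma(\lambda)$, and the above description of $Y\tw{n}$ and $X_n(Y)$ remains valid for this $\ell$.

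Let $\C[U]=\Ind_L^P\C$. The $P$-module $V_\mu$ embeds in the dual generalized Verma module $\C[U]\otimes V_\mu^+$. If $(\mu,\alpha)\ge C(D+1)$ for all roots $\alpha$ of $\fu$, the two coincide in $\gamma$-weights at least $\gamma(\mu)-D$. Under this condition,
\begin{equation}\label{eq-stable}
(V_\mu\otimes Q)^P=(V_\mu^+\otimes Q)^L
\end{equation}
for every rational $P$-module $Q$ such that $V_\mu^+\otimes Q$ has $\gamma$-weights at most $D$.

\begin{proposition}\label{prop-stable}
Fix a simple $X\in\M$ and $D\ge0$. Let $Y$ run through the simple objects of $\N$ with $c(Y)\ge\ell(X)-D$, and put $k_Y=\dim Y(X)^L$.
\begin{enumerate}[$($a$)$]
\item\label{stable.1} The sum of all $k_Y$ is finite.
\item\label{stable.2} For large $n$, the part of $R_n\otimes X$ of level at least $\ell(X)+n\gamma(\lambda)-D$ is isomorphic to $\bigoplus_YX_n(Y)^{\oplus k_Y}$.
\item\label{stable.3} For every standard $Y$ and large $n$, we have $\Ind Y\tw{n}=X_n(Y)$.
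\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq-stable}, we have $Y(X)^L=\Hom_G(R_n\otimes X,\Ind Y\tw{n})$ for large $n$. Any given element takes values in $X_n(Y)$ once $n$ is large enough. Hence every finite partial sum of $\bigoplus X_n(Y)^{\oplus k_Y}$ is eventually a summand of the part in Claim~\eqref{stable.2}. Only the $m_\nu$ with dominant $\nu$ and $\gamma(\nu)\ge n\gamma(\lambda)-D$ contribute to this part. Their total multiplicity in the character of $V_{n\lambda}$ is bounded, as $V_{n\lambda}\otimes\C_{-n\lambda}\subset\C[U]$. So Lemma~\ref{lem-orbit} gives Claim~\eqref{stable.1}. By \eqref{eq-decomp}, the suprema defining $\ell$ are therefore attained.

For simple $Y,Y'\in\N$ and large $n$, we claim that
\begin{equation}\label{eq-lower}
\dim Y'\tw{n}(X_n(Y))^L\ge[\C[U]\otimes Y':Y],
\end{equation}
where $\C[U]$ is viewed as an $L$-module. By Proposition~\ref{prop-verma}\eqref{verma.2}, the top weight space of $Y'\tw{n}(X_n(Y))$ is $E:=\Hom_U(Y,Y')$. The inclusion $X_n(Y)\subset R_m\otimes X_{n-m}(Y)$ gives a $P$-map
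\begin{equation}\label{eq-embed}
V_{m\lambda}\otimes\C_{-m\lambda}\otimes E\to Y'\tw{n}(X_n(Y)).
\end{equation}
It is bijective on top weight spaces. The top weight space of the source is its space of $U$-invariants, so the map is injective. Taking $L$-invariants, for large $m$, gives \eqref{eq-lower}.

On the other hand, for large $n$,
\begin{equation}\label{eq-total}
\dim Y'\tw{n}(R_n\otimes X)^L=\dim(\C[U]\otimes Y'(X))^L=\sum_Yk_Y[\C[U]\otimes Y':Y],
\end{equation}
whenever $c(Y')\ge\ell(X)-D$. Only finitely many such $Y'$ make the right hand side non-zero, and for the others the left hand side vanishes for all $n$. By \eqref{eq-lower}, the summand $\bigoplus X_n(Y)^{\oplus k_Y}$ accounts for all of \eqref{eq-total}. But every simple $X'$ of level at least $\ell(X)+n\gamma(\lambda)-D$ satisfies $Y'\tw{n}(X')^L\neq0$ for some such $Y'$, as one sees from an $L$-type in the top weight space of $Y_0(X')$. This proves Claim~\eqref{stable.2}.

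Each $Y$ has $k_Y\ne0$ for a suitable $X$. So, varying $X$ and $D$, we also see that \eqref{eq-lower} is an equality. All $L$-invariants in the target of \eqref{eq-embed} then come from its source. Hence, for large $n$,
\begin{equation}\label{eq-orth}
\Hom_G(X_n(Y),\Ind Y'\tw{n})=E^L=\Hom_P(Y,Y').
\end{equation}

Suppose that Claim~\eqref{stable.3} fails. The quotient of $\bigoplus\Ind Y\tw{n}$ by $\bigoplus X_n(Y)$ is torsion. So, for arbitrarily large $n$, there is a simple $X'\subset\Ind Y\tw{n}$, different from $X_n(Y)$, with $R_1X'=X_{n+1}(Y)$. Then $X'$ is a summand of $V_\lambda\otimes X_{n+1}(Y)$, and hence of $R_{n+1-n_0}\otimes V_\lambda\otimes X_{n_0}(Y)$ for a fixed $n_0$. Its level is within a bounded distance from the top. By Claim~\eqref{stable.2}, we have $X'\cong X_n(Y'')$ with $Y''$ in a fixed finite set. This contradicts \eqref{eq-orth}.
\end{proof}

\subsection{Euler characteristics}\label{s3.4}

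For $X\in\M$ and standard $Y$, put
\begin{displaymath}
r_X(Y)=\sum_i(-1)^i\dim(\Lambda^i\fu^*\otimes Y(X))^L.
\end{displaymath}
The character of $\C[U]$ is inverse to that of $\sum(-1)^i\Lambda^i\fu^*$, so
\begin{equation}\label{eq-invert}
\dim Y(X)^L=\sum_{Y'}[\C[U]\otimes Y:Y']\,r_X(Y').
\end{equation}
Let $\fs(\gamma)$ be the smallest rational subspace of $\mathfrak{t}$ containing $\gamma$, and let $S\subset T$ be the corresponding torus. We say that $\gamma$ is {\em generic} in $\fs(\gamma)$. Note that $S$ is central in $L$ and that $\gamma$ separates the characters of $S$. We regard these characters as vectors in $\fs(\gamma)$.

\begin{proposition}\label{prop-euler}
\begin{enumerate}[$($a$)$]
\item\label{euler.1} For large $n$, the coefficient of $X_n(Y)$ in $m_{n\lambda}^*[X]$ is $r_X(Y)$.
\item\label{euler.2} The function $r_X$ has finite support, and there are only finitely many families of standard modules for $P$.
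\item\label{euler.3} The $S$-weights of $Y(X)$ are obtained from a finite set by subtracting sums of $S$-weights of $\fu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be a simple $L$-module and $V^+=E\otimes\C_{n\lambda}$. By Proposition~\ref{prop-stable}\eqref{stable.3} and \eqref{eq-stable}, we have $[V^*\otimes X:X_n(Y)]=\dim(E\otimes Y(X))^L$ for large $n$. Take the alternating sum over the constituents $E$ of the $\Lambda^i\fu^*$. By Weyl's formula, the corresponding sum of characters of the modules $V$ is $m_{n\lambda}$. This proves Claim~\eqref{euler.1}.

Distinct $Y$ eventually have distinct $X_n(Y)$. So Lemma~\ref{lem-orbit} gives $\sum_Yr_X(Y)^2\le|W|^2$ for simple $X$, where the sum runs over all standard modules for $P$. Every family contains a $Y$ whose top weight space has an $L$-invariant, and then $r_{X_0}(Y)>0$. This proves Claim~\eqref{euler.2}.

By \eqref{eq-invert}, each $Y'$ contributing to \eqref{eq-decomp} is a summand of $U(\fu)\otimes Y''$ for some $Y''$ in the support of $r_X$. Then $\Hom_U(Y',Y)\subset\C[U]\otimes\Hom_U(Y'',Y)$, and the last factor has a single $S$-weight. This proves Claim~\eqref{euler.3}.
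\end{proof}

We write $\tau(Y)\in\fs(\gamma)$ for the $S$-weight of $Y$ on which $\gamma$ is largest. If $Y'\subset E\otimes Y$ with $E$ simple, then $\tau(Y')-\tau(Y)$ is the $S$-weight of $E$. We call a family {\em periodic} if $\tau$ has finite fibres on it. A periodic family has finitely many orbits under twisting by characters of $L$.

\section{Singular vectors}\label{s4}

\subsection{Maximal slopes}\label{s4.1}

Call a slope $\gamma$ {\em maximal} if $\dim\fs(\gamma)$ is largest among the slopes of all level functions on $\M$.

\begin{lemma}\label{lem-periodic}
Every family of maximal slope is periodic.
\end{lemma}

\begin{proof}
Otherwise, apply Lemma~\ref{lem-level} to the $\Rep L$-module category $\N$ and to an infinite fibre of $\tau$, with the base object in this fibre. The weights $\mu_n$ are trivial on $S$. We obtain a level function $\ell'$ on $\N$ whose slope $\gamma'\ne0$ is orthogonal to $\fs(\gamma)$. For $\varepsilon>0$, the function $\varphi=c+\varepsilon\ell'$ is a level function on $\N$ of slope $\gamma+\varepsilon\gamma'$. Take $\varepsilon$ so small that this slope is positive on the roots of $\fu$, and put
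\begin{displaymath}
\ell_\varepsilon(X)=\sup\{\varphi(Y)\,:\,Y(X)^L\ne0\}.
\end{displaymath}
By \eqref{eq-invert}, this is at most the maximum of $\varphi$ on the support of $r_X$. Since $Y(V^*\otimes X)^L=(V|_L\otimes Y)(X)^L$, the function $\ell_\varepsilon$ is a level function on $\M$ of slope $\gamma+\varepsilon\gamma'$. For all but countably many $\varepsilon$, the space $\fs(\gamma+\varepsilon\gamma')$ contains both $\gamma$ and $\gamma'$. This contradicts maximality.
\end{proof}

\subsection{An integral additive function}\label{s4.2}

\begin{lemma}\label{lem-rank}
Assume that $\M$ has a periodic family. Then it has an integer-valued positive additive function $d$ with the following properties. Let $\bigoplus Z_n$ be a torsion-free graded $G$-equivariant $A\otimes R$-module with all $Z_n\in\M$. Then $d(Z_n)\le d(Z_{n+1})$. If equality holds for some $n$, then $d(R_mZ_n)\le d(Z_n)$ for all $m\ge0$.
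\end{lemma}

\begin{proof}
Let $Y$ be a simple object of a periodic family. The proof of Lemma~\ref{lem-growth} gives a sequence $(n_i)$ and a positive additive function
\begin{displaymath}
d_L(Y')=\lim_i\dim F_{n_i}\Hom_U(Y',Y)/\dim F_{n_i}B
\end{displaymath}
on the family. It is invariant under twisting by characters. So it is a Perron--Frobenius eigenvector of a finite irreducible integer matrix with an integer eigenvalue. After rescaling, it is integer-valued.

Choose a cocharacter $\xi$ of $S$ which is positive on the roots of $\fu$. Let $q_k(X)$ be the sum of $d_L(Y')\dim Y'(X)^L$ over those $Y'$ for which $\Hom_U(Y',Y)$ has $\xi$-weight at least $-k$. By \eqref{eq-invert},
\begin{displaymath}
\sum_kq_k(X)t^k\in\frac{\mathbb{Z}[t,t^{-1}]}{(1-t)\prod_{\alpha}(1-t^{\xi(\alpha)})},
\end{displaymath}
where $\alpha$ runs through the roots of $\fu$. Thus $q_k(X)$ is eventually a non-decreasing integer-valued quasi-polynomial, whose degree and period are bounded independently of $X$. Hence $q_k(X)\sim d(X)k^\delta$, where the $d(X)$ are rational with bounded denominators. Since $Y(V^*\otimes X)=V\otimes Y(X)$, the exponent $\delta$ does not depend on $X$, and $d$ is a positive additive function. We rescale it to be integral.

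Let $J_k(X)$ be the part of $F_{n_{i(k)}}Y(X)$ of $\xi$-weight at least $-k$, the filtration being taken for $L$. If $i(k)$ grows fast enough, then \eqref{eq-decomp} gives numbers $b_k$ such that $\dim J_k(X)/b_k\to d(X)$ for all $X$, and bounded shifts of the two cut-offs do not change this limit.

Consider the category of sequences of vector spaces of dimension $O(b_k)$. Let $\mathcal{V}$ be its Serre quotient by the sequences of dimension $o(b_k)$ along a fixed free ultrafilter. This abelian category has an additive dimension function which vanishes only at zero. Every $A$-linear map $X\to X'$ shifts the two cut-offs by a bounded amount. So $X\mapsto(J_k(X)^*)_k$ defines a linear functor to $\mathcal{V}$ on all $A$-linear maps between objects of $\M$, equivariant or not. It sends $X$ to an object of dimension $d(X)$. Exact sequences in $\M$ split, and so remain exact. We now work in $\mathcal{V}$.

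Let $f_0,\dots,f_e$ be a basis of $R_1$, and put $f(t)=\sum t^jf_j$. The $f_j$ commute and have zero joint kernel. By McCoy's lemma on zero divisors in polynomial modules, $f(t):Z_n[t]\to Z_{n+1}[t]$ is injective. Therefore, for distinct $t_1,\dots,t_q\in\C$, the map
\begin{displaymath}
\bigoplus_j\ker f(t_j)\to Z_{n+1}[t]_{<e},\qquad (z_j)\mapsto\sum_j\frac{f(t)z_j}{t-t_j},
\end{displaymath}
is injective. So the dimensions of these kernels have bounded sum, and $f=f(t)$ is injective on $Z_n$ for all but countably many $t\in\C$. This gives $d(Z_n)\le d(Z_{n+1})$. If equality holds, then $R_1Z_n=fZ_n$, and hence $R_mZ_n=f^mZ_n$.
\end{proof}

\subsection{The case of one wall}\label{s4.3}

\begin{proposition}\label{prop-wall}
Let $\fs\subset\mathfrak{t}$ be a rational subspace in which the vectors orthogonal to all roots form a hyperplane $\fs_0$. Assume that the torus of $\fs_0$ acts trivially on $A$. Let $\gamma,\gamma'$ be generic elements of $\fs$ on opposite sides of $\fs_0$, with parabolic subgroups $P,P'$, and let $\alpha$ be a root of $\fu$. Assume that all families of slope $\gamma$ are periodic. Then there is a constant $C$ with the following property.

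Let $X\in\M$ be simple and let $Y$ be standard of slope $\gamma$, with $\Hom_P(X,Y)\neq0$ and $(\tau(Y),\alpha)>C$. Then there is a standard $Y'$ of slope $\gamma'$ with $\Hom_{P'}(X,Y')\ne0$ and $|\tau(Y')-\tau(Y)|\le C$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-euler}\eqref{euler.2}, we may fix the family $\N$ of $Y$. Choose $\lambda\in\fs$. Weights $\chi\in\fs_0$ are characters of $G$. By periodicity, the simple objects of $\N$ are of the form $Y_i\otimes\C_{\chi+n\lambda}$, for finitely many $Y_i$. The number $(\tau(Y),\alpha)$ is large exactly when $n$ is large.

Let $d$ be as in Lemma~\ref{lem-rank}, and put $h(Y)=d(\Ind Y)$. By that lemma and Proposition~\ref{prop-stable}\eqref{stable.3}, the values of $d$ on finite length subobjects of $\Ind Y$ are bounded. So $\Ind Y\in\M$. The integer $h(Y\tw{m})$ is non-decreasing in $m$, and is unchanged by twisting with $\chi$. For any $i,j$, there is an embedding $Y_j\subset V\otimes Y_i\tw{m}$ for some $V\in\Rep G$ and $m$. Hence there are two cases.

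{\bf Case 1.} Assume that $h(Y_i\tw{-n})=0$ for all $i$ and large $n$. Then there is nothing to prove.

{\bf Case 2.} Assume that $h$ is positive on all simple objects of $\N$. By integrality, $h(Y\tw{-n})$ is constant for large $n$. The graded submodule generated by $\Ind Y\tw{-n}$ contains the simple object $\Ind Y\tw{m}$ for large $m$. So Lemma~\ref{lem-rank} shows that $h(Y\tw{m})$ is independent of $m\in\mathbb{Z}$.

The $P$-module $V\otimes Y$ has a filtration with associated graded $V|_L\otimes Y$. Since $\Ind$ is left exact and $\M$ is semi-simple, there is an embedding
\begin{equation}\label{eq-exact}
V\otimes\Ind Y\subset\Ind(V|_L\otimes Y).
\end{equation}
Thus $\dim V\cdot h(Y)\le h(V|_L\otimes Y)$. The ratio $h/d_L$ takes finitely many values, so it is constant by the maximum principle. Hence \eqref{eq-exact} is an isomorphism.

Put $b_X(Y)=\dim\Hom_P(X,Y)$. We have shown that $b_{V^*\otimes X}(Y)=b_X(V|_L\otimes Y)$, and this extends to virtual $V$. Apply it to $V=m_{n\lambda}$ and $Y\tw{n}$ with large $n$. The left hand side is $r_X(Y)$, by Proposition~\ref{prop-euler}\eqref{euler.1}. The right hand side is $b_X(Y)$, since all other terms of $m_{n\lambda}|_L\otimes Y\tw{n}(X)$ have negative $\gamma$-weights. Thus $b_X=r_X$ has finite non-empty support. It follows that
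\begin{displaymath}
\ell'(X)=\max\{-\gamma'(\tau(Y))\,:\,b_X(Y)\ne0\}
\end{displaymath}
is a level function of slope $\gamma'$.

Let now $X$ and $Y=Y_i\otimes\C_{\chi+n\lambda}$, with $n>0$, be as in the statement. Let $Y'$ be a simple summand of $\Delta(X)$, formed for $\ell'$. Then $\Hom_{P'}(X,Y')\neq0$, and
\begin{displaymath}
\gamma'(\tau(Y'))\le\ell'(X_0)-\ell'(X)\le\gamma'(\tau(Y))+C.
\end{displaymath}
Put $V=V_{\chi+n\lambda}^*$, so that $\gamma'(V)=-\gamma'(\chi+n\lambda)$. As \eqref{eq-exact} is an isomorphism, $X\subset V^*\otimes\Ind Y_i$. So $V\otimes Y'(\Ind Y_i)$ has the weight zero, which gives $\gamma'(\tau(Y'))\ge\gamma'(\tau(Y))-C$. Finally, the torus of $\fs_0$ acts on $X$, $Y$ and $Y'$ by one and the same character. So $\tau(Y')-\tau(Y)$ lies on the line in $\fs$ orthogonal to $\fs_0$, and $\gamma'$ is non-zero on this line.
\end{proof}

\subsection{Wall crossing}\label{s4.4}

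\begin{theorem}\label{thm-singular}
If $Y$ is standard of maximal slope $\gamma$, then the $\gamma$-weights of $Y^U$ are bounded.
\end{theorem}

\begin{proof}
Let $\fs=\fs(\gamma)$. The roots which do not vanish on $\fs$ cut it into chambers. All the corresponding parabolic subgroups have Levi subgroup $L$. Fix a generic element $\gamma_\fc$ in each chamber $\fc$, one of them being $\gamma$. Families of these slopes are periodic, by Lemma~\ref{lem-periodic}. A simple $L$-module $E\subset Y^U$ gives a non-zero map from $X_0$ to a summand of $E^*\otimes Y$. So it suffices to bound $\tau(Y)$ for all standard $Y$ of slope $\gamma_\fc$ with $\Hom_P(X_0,Y)\neq0$.

Let $\fc,\fc'$ be adjacent chambers, with parabolic subgroups $P,P'$. Let $\eta$ be a generic point of their common wall, with parabolic subgroup $P_1=L_1U_1$. We allow $\eta=0$. In each of the finitely many families $\N$ of slope $\eta$, fix a simple object $Z$, with algebra $B$. We apply the preceding theory to the $\Rep L_1$-module category $\N$. Consider the functor
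\begin{displaymath}
\Phi=Z\otimes_B{}_-:\N^{P\cap L_1}\to\M^P,
\end{displaymath}
and likewise for $P'$. By \eqref{eq-decomp}, $Z$ is a projective generator over $B$. So $\Phi$ is exact and faithful. It commutes with tensoring by $L$-modules and with induction to $P_1$, and it sends objects of $\N$ to themselves. We need two facts.

{\em First, $\Phi$ sends standard modules of slope $\gamma_\fc$ to standard modules of slope $\gamma_\fc$, and is injective on their isomorphism classes.} Let $N$ be standard, and let $0\ne Q\subset\Phi(N)$. For large $n$, the module $\Ind_P^{P_1}Q\tw{n}$ is non-zero and is contained in $\Ind_P^{P_1}\Phi(N)\tw{n}=X_n(N)$. The latter is simple and surjects onto $\Phi(N)\tw{n}$. So $Q=\Phi(N)$. We also see that $\Phi(N)$ determines the $X_n(N)$, and hence $N$. By \eqref{eq-decomp},
\begin{displaymath}
\Phi(N)=\bigoplus_{Z'}Z'(X_0)^{L_1}\otimes N(Z').
\end{displaymath}
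By \eqref{eq-invert}, the contributing $Z'$ are summands of $U(\fu_1)\otimes Z''$, for finitely many $Z''$. So Proposition~\ref{prop-euler}\eqref{euler.3}, applied to the $N(Z'')$, shows that $\Phi(N)$ has a largest $\gamma_\fc$-weight. Now use \eqref{eq-contains}. The same applies to $\fc'$.

{\em Second, every standard $Y$ of slope $\gamma_\fc$ is of this form, for some $\N$.} By Proposition~\ref{prop-euler}\eqref{euler.3}, each $Y(X)$ has a largest $\eta$-weight, and this defines a level function of slope $\eta$. Let $E$ be a simple $P$-submodule of the top $\eta$-weight space of $Y$. For large $n$, the module $E\otimes\C_{-n\lambda}$ is a quotient of a simple $L_1$-module $E_1$. We get a non-zero map $X_0\to E_1^*\otimes\Ind_P^{P_1}Y\tw{n}$. By Proposition~\ref{prop-verma}\eqref{verma.2}, it factors through $\Delta(X_0)$, formed for the slope $\eta$. Hence $\Hom_{U_1}(Z,Y)\ne0$ for one of our $Z$. Up to a twist, this object of $\N^{P\cap L_1}$ is a $T$-submodule of some $Y(X)$. So it has a standard submodule $N$, by \eqref{eq-contains}. The resulting map $\Phi(N)\to Y$ is a non-zero map of simple modules.

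The difference $\tau(\Phi(N))-\tau(N)$ depends only on the family of $N$, so it is bounded. By the first fact, these families are periodic. The torus of $\fs(\eta)$ acts trivially on $B$. Thus Proposition~\ref{prop-wall} applies to $\N$.

Suppose that $\Hom_P(X_0,Y)\ne0$, where $Y=\Phi(N)$, and that $(\tau(Y),\alpha)$ is large for a root $\alpha$ of $\fu$ defining the wall. Then $X_0$ maps non-trivially to $\Ind_P^{P_1}Y$, which is a direct sum of objects of $\N$. So $X_0$ surjects onto a simple $Z'\in\N$ which has a non-zero map to $N$. Proposition~\ref{prop-wall} gives a non-zero map $Z'\to N'$. For $Y'=\Phi(N')$, we obtain
\begin{equation}\label{eq-cross}
\Hom_{P'}(X_0,Y')\ne0,\qquad|\tau(Y')-\tau(Y)|\le C.
\end{equation}

Put $\tau=\tau(Y)$. As long as the current chamber has a wall whose root $\alpha$, positive on the chamber, satisfies $(\tau,\alpha)>C_1$, cross this wall using \eqref{eq-cross}. Each step decreases the number of roots of the current $\fu$ which are positive on $\tau$. So the number of steps and the accumulated error are bounded independently of $C_1$, and all steps are permitted if $C_1$ is large.

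In the final chamber, $(\tau,\alpha)\le C$ for all roots $\alpha$ of $\fu$. The final module has the weight zero. By Proposition~\ref{prop-euler}\eqref{euler.3} and periodicity, $\tau$ is therefore within a bounded distance of some $\sum c_\alpha\alpha|_\fs$ with $c_\alpha\ge0$. Here $\sum c_\alpha\le C(|\tau|+1)$. Pairing with $\tau$ gives $|\tau|^2\le C(|\tau|+1)$. So $\tau$ is bounded.
\end{proof}

\subsection{An inner derivation}\label{s4.5}

\begin{proposition}\label{prop-infinite}
If $\M$ is primitive and of infinite rank, then some non-zero element of $\g$ acts on $A$ by an inner derivation.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-level}, there is a maximal slope $\gamma\ne0$. Let $Y$ be a simple summand of $\Delta(X_0)$, and let $y\in Y$ be the image of $1\in A$. We take $F_NY$ with respect to $L$ and $F_NA$ with respect to $G$. We first show that
\begin{equation}\label{eq-linear}
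F_NY\subset(F_{CN}A)y.
\end{equation}
Let $E\subset F_NY$ be a simple $L$-module. Take $n=O(N)$ large enough, and let $V^+=E^*\otimes\C_{n\lambda}$. By \eqref{eq-stable} and Proposition~\ref{prop-stable}\eqref{stable.3}, the inclusion of $E$ comes from a $G$-map $V^*\to\Ind Y\tw{n}=X_n(Y)$. This map lifts to $R_n\otimes A$, and the lift lies in $R_n\otimes F_{CN}A$. Evaluating at the base point of $G/P$ gives \eqref{eq-linear}.

Let $Y^\vee$ be the space of $L$-finite $B$-linear maps $Y\to B$. By \eqref{eq-decomp}, these maps separate points, and $\dim F_NY^\vee=\dim F_NY$. By Theorem~\ref{thm-singular} and Proposition~\ref{prop-stable}\eqref{stable.1}, the space $Y^U$ lies in finitely many summands of \eqref{eq-decomp}. So there are $\varphi_1,\dots,\varphi_m\in Y^\vee$ whose joint kernel meets $Y^U$ trivially.

Put $\fk=\C\gamma\oplus\fu$. The algebra $A\rtimes U(\fk)$ acts on $Y$ by $B$-linear maps. Suppose that the proposition fails. Then this action is faithful, by Lemma~\ref{lem-outer}.

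Let $\theta\in F_NA\otimes U(\fk)_{\le N}$, and assume that $\varphi_i\circ\ad(u)(\theta)=0$ for all $i$ and all $u\in U(\fu)$. Then the $\varphi_i$ vanish on the $U$-module $U(\fu)\theta Y$. This module thus has no invariants, so it is zero, and $\theta=0$. For weight reasons, only $O(N^{\dim\fu})$ PBW monomials $u$ give non-trivial conditions. Each $\varphi_i\circ\ad(u)(\theta)$ lies in $F_{CN}Y^\vee$. Comparing dimensions and using \eqref{eq-linear}, we get
\begin{displaymath}
a(N)\,N^{\dim\fu+1}\le C\,N^{\dim\fu}\,a(CN).
\end{displaymath}
So $a(CN)/a(N)\to\infty$, which is impossible for a polynomially bounded function.
\end{proof}

\section{Categories of finite rank}\label{s5}

\begin{proposition}\label{prop-finite}
Let $G$ be connected, and let $\M$ be primitive, of Dynkin type and of finite rank. If no non-zero element of $\g$ acts on $A$ by an inner derivation, then $G$ is a torus.
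\end{proposition}

The proof occupies this section. Assume that $G$ is not a torus.

\subsection{Reduction modulo $p$}\label{s5.1}

Put $V=V_0$ and $n=\dim V$. By Jordan's theorem, there is a $J$ such that every finite subgroup of $\mathrm{GL}_n(\C)$ has an abelian normal subgroup of index at most $J$. Regard $\M$ as a $\Rep\mathrm{GL}(V)$-module category. Every simple $G$-module is a summand of a tensor power of $V$, so the category $\mathscr{S}$ is still $\Rep G$. The following statements hold in $\mathscr{S}$ and $\M$.
\begin{enumerate}[(i)]
\item\label{p.1} The object $\g=\mathfrak{z}\oplus\g_1\oplus\dots\oplus\g_r$ is a summand of $V\otimes V^*$. It is the annihilator of an invariant tensor.
\item\label{p.2} The $\g_i$ are simple, non-trivial and pairwise non-isomorphic. Each is a Lie subalgebra with an invariant tensor $\sum x_a\otimes x^a$ such that $\sum[x_a,[x^a,x]]=x$ on $\g_i$. The object $\mathfrak{z}$ lies in the span of a set of orthogonal idempotents in $\End_{\mathscr{S}}(V)$.
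\item\label{p.3} A tensor power of $V$ has a simple summand of dimension $m>n!\,J$.
\item\label{p.4} For no $i$ is there a natural map $\nu_X:\g_i\otimes X\to X$ such that $\nu_{V\otimes X}$ is the sum of the action on $V$ and of $\nu_X$.
\end{enumerate}
To see \eqref{p.4}, note that naturality for the maps $X_0\to V^{\otimes a}\otimes X_0$ would say that $\g_i$ acts on $A$ by inner derivations.

Endofunctors of $\M$ are finite matrices of finite dimensional vector spaces. So the symmetry of $V\otimes V$ and the morphisms above are given by finitely many complex numbers. All our statements are constructible conditions on these numbers, the dimension in \eqref{p.3} being detected by exterior powers. By Chevalley's theorem, we can specialize to a finite field $k$ of characteristic $p>\max(n,m)+1$ so that they remain true over every algebraically closed extension of $k$. We also preserve the relations of the symmetric groups, the vanishing of $\Lambda^{n+1}V$, and the action matrices of all $\Lambda^iV$.

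These data define an exact action of $\Rep\mathrm{GL}_n$ over $k$. We use standard facts on tilting modules, see \cite[Chapter~II.E]{Ja}, and an argument with Steinberg modules similar to \cite{CEH}. As $p>n$, every indecomposable tilting module is a summand of some $V^{\otimes a}$, up to a power of the determinant. By \cite{DP}, the algebra $\End(V^{\otimes a})$ is the quotient of $kS_a$ by the ideal generated by the antisymmetrizer on $n+1$ letters. Since $\Lambda^nV$ acts invertibly, the tilting modules act. The representation ring acts by the same matrices as before.

Now $D^b(\Rep\mathrm{GL}_n)$ is the bounded homotopy category of tilting modules, so any module $E$ acts by a complex of functors. For large $s$, the tensor product $\mathrm{St}_s\otimes E$ with the Steinberg module is tilting. The matrix of $\mathrm{St}_s$ has no zero row or column, because of the eigenvector $d$. Hence the complex of $E$ has cohomology only in degree zero. This gives the required action.

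\subsection{The support modulo $p$}\label{s5.2}

Extend scalars to an uncountable algebraically closed field $K$. Let $\M_K$ be the resulting category and $H\subset\mathrm{GL}_n$ its support.

The characters of the Frobenius twists $V^{(s)}$ are orbit sums. By Lemma~\ref{lem-orbit}, their action matrices are bounded. The structure of a module functor is determined by the isomorphism commuting it with $V$, and for $V^{(s)}$ this is defined over the finite field $k$. So $V^{(s)}$ and $V^{(s')}$ are isomorphic as module functors, and hence as $H$-modules, for some $s>s'$. Thus there is an $h$ such that $\mathrm{Fr}^s(g)=h\,\mathrm{Fr}^{s'}(g)h^{-1}$ for all $g\in H(K)$. By Lang's theorem, $H$ is finite.

By Lemma~\ref{lem-support}, the algebra of $\M_K$ over $H$ is a matrix algebra. So there is a central extension $\widetilde H$ of $H$ by $\mathbb{G}_m$ such that $\M_K$ is the category of $\widetilde H$-modules on which $\mathbb{G}_m$ acts with weight one. This category is semi-simple. By \eqref{p.1}, $\Lie H$ is an $H$-submodule of $\g$. By \eqref{p.2}, there are two cases.

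{\bf Case 1.} Assume that $\Lie H$ contains some $\g_i$. Denoting lifts by tildes, the map $x\mapsto\sum[\tilde x_a,[\tilde x^a,\tilde x]]$ is an $H$-equivariant linear lift $\g_i\to\Lie\widetilde H$. Its action on objects of $\M_K$ contradicts \eqref{p.4}.

{\bf Case 2.} Assume that $\Lie H\subset\mathfrak{z}$. Then $H$ and $\widetilde H$ contain no copy of $\alpha_p$, so $H^0$ and $\widetilde H^0$ are diagonalizable, see \cite[IV, \S3, 3.7]{DG}. Write $H=H^0\rtimes\Pi$, where $\Pi=H(K)$. The group $\Pi$ permutes the weights of $H^0$ on $V$. So the centralizer $\Pi_0$ of $H^0$ in $\Pi$ has index at most $n!$.

The characters of $\widetilde H^0$ of weight one form a torsor over the character group of $H^0$, which is a $p$-group. The group $\Pi_0$ acts on this torsor by translations. So the kernel $\Pi_1$ of this action has $p$-power index in $\Pi_0$. For a character $\chi$ in the torsor, the modules over a twisted group algebra of the stabilizer $\Pi_\chi$ form a direct summand of $\M_K$. This algebra is therefore semi-simple, so $p\nmid|\Pi_\chi|$. Hence $p\nmid|\Pi_1|$, the group $\Pi_1$ lifts to $\mathrm{GL}_n(\C)$, and its simple modules have dimension at most $J$.

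By \eqref{p.3} and Clifford theory, $H^0\times\Pi_0$, and hence $\Pi_0$, has a simple module of dimension strictly between $J$ and $p$. The length of its restriction to $\Pi_1$ is a power of $p$, so this restriction is simple. This contradiction proves Proposition~\ref{prop-finite}. \qed

\section{Arbitrary module categories of Dynkin type}\label{s6}

\subsection{Main result}\label{s6.1}

\begin{theorem}\label{thm-main}
Let $G$ be a connected complex reductive group, and let $\M$ be a primitive semi-simple transitive $\Rep G$-module category with algebra $A$. The following are equivalent.
\begin{enumerate}[$($a$)$]
\item\label{main.1} The category $\M$ is of Dynkin type.
\item\label{main.2} There is a $G$-equivariant homomorphism $\mu:U([\g,\g])\to A$ such that every $x\in[\g,\g]$ acts on $A$ as $\ad\mu(x)$.
\end{enumerate}
In this case $A^{[G,G]}$ is a simple quantum torus, and $A$ is a finitely generated module over $U([\g,\g])\otimes A^{[G,G]}$. In particular, if $G$ is semi-simple, then $A$ is a simple Dixmier algebra.
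\end{theorem}

\subsection{Proof}\label{s6.2}

By Lemma~\ref{lem-support}, the algebra $A$ is simple with centre $\C$. If a semi-simple ideal $\g_1\subset\g$ acts by inner derivations, then, by Whitehead's lemma, the action comes from a unique, hence equivariant, homomorphism $\mu:U(\g_1)\to A$.

We may replace $G$ by a finite cover. Indeed, an equivariant module $X$ for the cover, on which the kernel acts by a character, is a summand of $V\otimes V^*\otimes X$, where $V$ can be chosen with $V^*\otimes X\in\M$. So semi-simplicity is preserved. Thus we may write $G=G_1\times G_2$, where $\Lie G_1=\g_1$. Put $A_2=A^{G_1}$. This is the algebra of the transitive $\Rep G_2$-module subcategory containing $X_0$.

{\bf Step 1.} {\em We have $A=\mu(U(\g_1))N$, where $N$ is a finite sum of $G_1$-isotypic components and is finitely generated over $A_2$ on either side.}

The centre of $U(\g_1)$ maps to $A^G=\C$. There are finitely many simple Harish-Chandra bimodules with a given central character on both sides, see \cite{BG}. Choose a $G_1$-type in each, and let $N$ be the sum of the corresponding components of $A$. The bimodule $A/\mu(U(\g_1))N$ has no simple subquotient, so it is zero. The $A_2$-module $(V^*\otimes A)^{G_1}$ corresponds to the part of $V^*\otimes X_0$ in the above subcategory, so it is finitely generated. The same argument applies to $A^{\mathrm{op}}$.

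If $G_2$ is a torus, then $A_2$ is a graded division algebra with degree zero part $\C$, that is, a quantum torus. Hence, under \eqref{main.2}, the $G$-module $A$ is a quotient of the tensor product of a central quotient of $U(\g_1)$, a finite dimensional module and a quantum torus. So $a(n)$ is polynomially bounded, and \eqref{main.2} implies \eqref{main.1}.

From now on, assume \eqref{main.1}. Put $a_2(n)=\dim F_nA_2$, and write $N=N_0A_2$ with $N_0$ finite dimensional and $G_2$-stable. Then $F_nN\subset N_0F_{n+C}A_2$, the filtrations being taken for $G_2$.

{\bf Step 2.} {\em The algebra $A_2$ is simple.}

Suppose that $I\neq0$ is a maximal ideal. If $a\in A_2$ satisfies $aN\subset NI$, then $AaA\subset AI$, by Step~1. Since $(AI)^{G_1}=I$ and $A$ is simple, we get $a=0$. So $A_2$ acts faithfully on $N/NI$. Let $\bar a(n)$ be the dimension of the image of $F_nA_2$ in $A_2/I$. Then $a_2(n)\le(\dim N_0)^2\,\bar a(n+C)$.

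The ideal $I$ is not $G_2$-stable, and $G_2$ is connected. So $I$ has infinitely many conjugates. The Chinese remainder theorem gives, for each $k$, a constant $C_k$ with $a_2(n+C_k)\ge k\,\bar a(n)$. For $k=2(\dim N_0)^2$, the two inequalities force exponential growth of $a_2$, a contradiction.

{\bf Step 3.} {\em If $x\in\Lie G_2$ is inner on $A_2$, then it is inner on $A$.}

Let $x$ act on $A_2$ as $\ad a$, where $a\in A_2$. The derivation $\delta=x-\ad a$ of $A$ kills $A_2$ and $\mu(\g_1)$. It acts on $N$ by a bimodule endomorphism. Let $E$ be a finite dimensional space of such endomorphisms. By Step~2, the space $A_2\otimes E$ acts faithfully on $N$. Hence $\dim E\cdot a_2(n)\le(\dim N_0)^2a_2(n+C_E)$, and so $\dim E\le(\dim N_0)^2$. Therefore $\delta$ satisfies a polynomial equation on $N$, and hence on $A$. By Lemma~\ref{lem-outer}, applied to $\C\delta$, it is inner.

{\bf Step 4.} We prove \eqref{main.2} by induction on $\dim G$. The elements acting by inner derivations form an ideal of $\g$. If it is zero, then $G$ is a torus, by Propositions~\ref{prop-infinite} and \ref{prop-finite}.

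If it contains a simple ideal $\g_1$, then Step~2 allows us to apply the inductive assumption to $G_2$ and $A_2$. Step~3 then gives \eqref{main.2}.

Otherwise, it contains a central $x\neq0$, acting as $\ad a$. The map $g\mapsto g(a)-a$ is a homomorphism $G\to\C$, so it is zero. Thus $a\in A^G=\C$, and $x$ acts trivially. The kernel $K$ of the action on $A$ then has positive dimension. We apply the inductive assumption to the transitive $\Rep G/K$-module subcategory containing $X_0$, whose algebra is $A$.

The remaining claims follow from Steps~1 and 2 for $\g_1=[\g,\g]$. \qed

\subsection{Categories which are not primitive}\label{s6.3}

\begin{theorem}\label{thm-general}
Let $G$ be any complex reductive group, and let $\M$ be a semi-simple transitive $\Rep G$-module category of Dynkin type, with algebra $A$.
\begin{enumerate}[$($a$)$]
\item\label{general.1} There is a reductive subgroup $K\subset G$ and a primitive action of $\Rep K$ on $\M$, of Dynkin type, such that $V$ and $V|_K$ have the same action matrix for all $V\in\Rep G$. The derived Lie algebra of $K$ acts by inner derivations on the algebra of this action.
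\item\label{general.2} For every commutative Noetherian $\C$-algebra $D$, the algebra $A\otimes D$ is Noetherian.
\end{enumerate}
\end{theorem}

\begin{proof}
Let first $\M$ be primitive, and take $K=G$. A $G^0$-equivariant $A$-module is a summand of a $G$-equivariant one, so it is projective. Hence the finitely generated ones form a semi-simple category, which is transitive as $A$ is simple. Its algebra is $eAe$ for an invariant idempotent $e$, and Theorem~\ref{thm-main} applies to it. Enveloping algebras and quantum tori over Noetherian rings are Noetherian. Both claims now follow by Morita invariance.

Let now the support $H$ be proper. We use induction on the dimension and the number of components of $G$. Write $H=H_1\ltimes H_u$, with $H_1$ reductive and $H_u$ unipotent. Then $\Rep H_1\subset\Rep H$ acts on $\M$. As $\M$ is semi-simple, $V$ and $V|_{H_1}$ have the same matrix. Every simple constituent of $V_0^{\otimes n}|_{H_1}$ lies in a simple $G$-constituent of $V_0^{\otimes n}$. So this action is transitive and has polynomial growth. The inductive assumption gives Claim~\eqref{general.1}.

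Let $B$ be the algebra of $\M$ over $H$. Then $B^{H_u}$ is its algebra over $H_1$, and satisfies Claim~\eqref{general.2} by induction. Semi-simplicity gives $H^1(H,E\otimes B)=0$ for all $E\in\Rep H$. So $B$ is an injective $H_u$-module. Take a central series of $H_u$ with quotients $\mathbb{G}_a$. At each stage, $\mathbb{G}_a$ acts on the preceding algebra of invariants by a surjective locally nilpotent derivation. That algebra is then an Ore extension of the kernel, generated by a preimage of $1$. Thus $B$ is an iterated Ore extension of $B^{H_u}$, and $B\otimes\mathcal{O}(G)\otimes D$ is Noetherian.

Left ideals of $A\otimes D$ correspond to $\mathcal{O}(G)\otimes D$-submodules of the ind-object $\mathcal{O}(G)\otimes D\otimes X_0$ of $\M$. These are the $H$-stable left ideals of $B\otimes\mathcal{O}(G)\otimes D$. So $A\otimes D$ is left Noetherian. The same argument applies to $\M^{\mathrm{op}}$.
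\end{proof}

\subsection{The case of $\mathfrak{sl}_3$}\label{s6.4}

\begin{corollary}\label{cor-sl3}
Let $\M$ be a primitive semi-simple transitive module category of Dynkin type over finite dimensional $\mathfrak{sl}_3$-modules. Then the action graph of the natural module is one of the four graphs in \cite[Figures~3, 8, 14 and 15]{MZ2}.
\end{corollary}

\begin{proof}
Let $\mu$ be as in Theorem~\ref{thm-main}. On any $X\in\M$, the operators $x-\mu(x)$ define an $A$-linear action of $\g$. It is natural in $X$ and compatible with tensor products. Hence the projective functors of \cite{BG} act on $\M$, and every simple object has a central character. Choose $X_0$ whose central character $\chi_\lambda$ is as singular as possible. Let $\Lambda$ be the weight lattice.

Suppose that $\lambda\notin\pm(\frac13,\frac13)+\Lambda$. By the classification in \cite{BG} and the description of $W\cdot\lambda\cap(\lambda+\Lambda)$ in \cite[Subsection~6.2]{MZ2}, every non-identity indecomposable projective endofunctor $\theta$ for $\chi_\lambda$ is a summand of a functor passing through a more singular character. So $\theta X_0=0$. If $\lambda\in\pm(\frac13,\frac13)+\Lambda$, then these endofunctors are equivalences and form a group of order three.

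Unless this group fixes $X_0$, we thus have $\Hom(X_0,\theta X_0)=0$ for all non-identity $\theta$. Then all maps $X_0\to V\otimes X_0$ come from morphisms of projective functors, which means that $\mu$ is surjective. By \cite[Subsection~7.3]{MZ2}, a primitive quotient of $U(\g)$ is the algebra of $\mathrm{add}(\mathscr{C}\cdot L)$ for a simple highest weight module $L$. By \cite[Sections~4 and 5]{MZ2}, the semi-simple transitive categories of this form have the graphs in Figures~3, 8 and 14.

In the remaining case, the simple objects $\theta_{\lambda,\lambda'}X_0$, where $\lambda'\in\lambda+\Lambda$, are isomorphic exactly when their central characters agree. The graph is then the quotient of Figure~14 by the group of order three, which is Figure~15.
\end{proof}

\end{document}
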